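\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{openproblem}[theorem]{Open Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\oO{\mathcal O}
\def\aA{\mathcal A}
\def\one{\mathbf 1}
\def\conv{\operatorname{conv}}
\def\cone{\operatorname{cone}}
\def\Cox{\operatorname{Cox}}
\def\NC{\Delta^{N\!C}}
\def\Red{\widetilde\Delta}

\title[Flag Gorenstein triangulations]{Flag Gorenstein triangulations of order, alcoved and flow polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Petersen, Pylyavskyy, Speyer (2010) and Santos, Stump, Welker (2014) showed that the order polytope of a product of two chains has a flag, regular, unimodular triangulation that is the join of a simplex and a sphere. We prove that an order polytope has such a triangulation if and only if the poset is graded. More generally, we construct one for every Gorenstein alcoved polytope and every Gorenstein flow polytope. Our spheres arise from the boundary of a cross-polytope by edge subdivisions, and the dual Gra\ss mann associahedron is among them. As a consequence, the $\gamma$-vector of each of these polytopes is the $f$-vector of a flag complex. Finally, we show that the result does not extend to all Gorenstein polytopes with a flag, regular, unimodular triangulation: there are reflexive counterexamples in every dimension at least four.
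\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

Let $P$ be a finite poset. Its \emph{order polytope} $\oO(P)\subset[0,1]^P$ consists of the order preserving maps $P\to[0,1]$, and $P$ is \emph{graded} if all its maximal chains have the same length. A simplicial complex is \emph{flag} if every clique of its graph is a face. A triangulation of a polytope is \emph{Gorenstein} if it is the join of a simplex and a sphere.

Every order polytope has a flag, regular, unimodular triangulation~\cite{Sta86}. If $P$ is graded, it also has a Gorenstein, regular, unimodular one~\cite{RW}. In general neither construction has all four properties. For $P=[k]\times[n-k]$ the \emph{noncrossing complex} $\NC_{k,n}$ does have them all. This is the main theorem of F.~Santos, C.~Stump and V.~Welker~\cite{SSW}, and it is also contained in~\cite{PPS}. The sphere in this case is the dual \emph{Gra\ss mann associahedron}. In this paper we determine all posets for which the four properties can be combined, and we study how far beyond order polytopes the result extends.

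\subsection{Alcoved polytopes and flow polytopes}

A lattice polytope $Q$ is \emph{Gorenstein} if the cone over $Q\times\{1\}$ contains a lattice point on which all primitive facet forms take the value~$1$. It is \emph{reflexive} if, in addition, this point has height~$1$. We consider two families.
\begin{itemize}
\item An \emph{alcoved polytope} (of type $A$) is a polytope in $\RR^V/\RR\one$ given by inequalities $x_p-x_q\le c_{pq}$ with $c_{pq}\in\ZZ$. The lattice is $\ZZ^V/\ZZ\one$. Order polytopes, Gelfand--Tsetlin polytopes and hypersimplices are of this form; see~\cite{LP}.
\item Let $G$ be an acyclic directed multigraph with one source and one sink. A \emph{route} is a directed path from the source to the sink. The \emph{flow polytope} of $G$ is the convex hull of the characteristic vectors of the routes.
\end{itemize}

\begin{definition}
A simplicial complex is a \emph{dual $2$-truncated cube} if it arises from the boundary of a cross-polytope by successive stellar subdivisions of edges. We include the complex $\{\emptyset\}$.
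\end{definition}

The name refers to the simple polytopes of~\cite{BV}. Edge subdivisions preserve flagness and polytopality, so these complexes are flag polytopal spheres. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $Q$ be a Gorenstein alcoved polytope or a Gorenstein flow polytope. Then $Q$ has a flag, regular, unimodular and Gorenstein triangulation $\Sigma*\Red$, where $\Sigma$ is a simplex and $\Red$ is a dual $2$-truncated cube.
\end{theorem}

The complex $\NC_{k,n}$ is one of the triangulations that we construct (Proposition~\ref{prop:NC}). For order polytopes the theorem gives a complete answer.

\begin{corollary}\label{cor:posets}
The order polytope $\oO(P)$ has a flag, regular, unimodular and Gorenstein triangulation if and only if $P$ is graded.
\end{corollary}

\begin{proof}
The polytope $\oO(P)$ is alcoved, and it is Gorenstein exactly when $P$ is graded~\cite{Hibi87}. So Theorem~\ref{thm:main} gives one direction. Conversely, the $h$-polynomial of a unimodular Gorenstein triangulation is palindromic and equals the Ehrhart $h^*$-polynomial. A lattice polytope with a unimodular triangulation and palindromic $h^*$-polynomial is Gorenstein~\cite{Sta78}.
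\end{proof}

\subsection{Motivation: $\gamma$-vectors and initial ideals}

The \emph{$\gamma$-vector} of a Gorenstein polytope whose $h^*$-polynomial has degree $d$ is defined by
\[
h^*(t)=\sum_i\gamma_i\,t^i(1+t)^{d-2i}.
\]
The same formula, applied to the $h$-polynomial, defines the $\gamma$-vector of a sphere. For flag spheres, \'S.~Gal~\cite{Gal} conjectured that it is nonnegative, and E.~Nevo and T.~K.~Petersen~\cite{NP} that it is the $f$-vector of a balanced complex. L.~Ferroni and A.~Higashitani~\cite[Conjecture~3.28]{FH} conjectured nonnegativity for Gorenstein polytopes with a flag, regular, unimodular triangulation. All alcoved polytopes~\cite{LP} and all flow polytopes~\cite{DKK} have such triangulations. We obtain their conjecture for both families, in a stronger form.

\begin{corollary}\label{cor:gamma}
Let $Q$ be as in Theorem~\ref{thm:main}. Then $h^*_Q$ is the $h$-polynomial of a flag simplicial polytope. Its $\gamma$-vector is the $f$-vector of a flag complex, and also of a balanced complex. In particular, this holds for the descent polynomial of the linear extensions of any naturally labeled graded poset.
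\end{corollary}

\begin{proof}
We have $h^*_Q=h(\Sigma*\Red)=h(\Red)$. By a theorem of N.~Aisbett~\cite{Ais} and V.~Volodin~\cite{Vol}, the $\gamma$-vector of a dual $2$-truncated cube is the $f$-vector of a flag complex. By a theorem of A.~Frohmader~\cite{Fro}, the $f$-vector of a flag complex is that of a balanced complex. The descent polynomial of $P$ is $h^*_{\oO(P)}$.
\end{proof}

Regular unimodular triangulations correspond to squarefree initial ideals of toric ideals~\cite[Ch.~8]{Stu}. Hence Corollary~\ref{cor:posets} also shows that the defining ideal of every Gorenstein Hibi ring has an initial ideal that is at once squarefree, quadratic and Gorenstein.

\subsection{The limits of the main theorem}

W.~Bruns and T.~R\"omer~\cite{BR} proved that a Gorenstein polytope with a regular unimodular triangulation also has a Gorenstein one. Theorem~\ref{thm:main} suggests that their theorem stays true if flagness is added to both hypothesis and conclusion. That statement would reduce the Ferroni--Higashitani conjecture to Gal's. It is false.

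\begin{theorem}\label{thm:counter}
For every $d\ge4$ there is a $d$-dimensional reflexive polytope that has a flag, regular, unimodular triangulation, but no flag, unimodular, Gorenstein triangulation, regular or not.
\end{theorem}

\subsection{Relation to previous work}

\subsubsection{Equatorial triangulations}
Gorenstein triangulations were constructed by V.~Reiner and V.~Welker~\cite{RW} for graded posets, and then in greater generality by C.~A.~Athanasiadis~\cite{Ath} and in~\cite{BR}. The sphere of~\cite{RW} is flag for posets of width at most two, but not in general. We use the same simplex as~\cite{RW}, and our Lemma~\ref{lem:lift} is a version of the projection argument in these papers. The difference is that they restrict a known triangulation to the boundary, while we build a flag sphere in the quotient and lift it.

\subsubsection{Noncrossing and nonkissing complexes}
The results of~\cite{PPS} also cover other Gelfand--Tsetlin shapes. T.~McConville~\cite{McC} treated arbitrary shapes in the square grid. He showed that the resulting spheres arise by suspensions and edge subdivisions, and deduced the statement of Corollary~\ref{cor:gamma} for them. The idea of using edge subdivisions in this setting is his.

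\subsubsection{Flow polytopes}
If all inner vertices have in- and outdegree two, the triangulations of~\cite{DKK} given by \emph{ample framings} are flag and Gorenstein~\cite{vB}. For arbitrary Gorenstein flow polytopes, B.~Braun and A.~Cornejo~\cite{BC} described the triangulations obtained from~\cite{BR} and a partition of the edges into routes. That construction does not guarantee flagness. We show that the simplex of every such partition is the simplex of a flag Gorenstein triangulation.

\subsubsection{$\gamma$-vectors of graded posets}
Their nonnegativity is due to P.~Br\"and\'en~\cite{Bra}, and Corollary~\ref{cor:gamma} gives a geometric proof. Recently W.~Shi and L.~Wang~\cite{SW} realized them by explicit balanced complexes when $P$ has two rank levels. Corollary~\ref{cor:gamma} has no restriction on the rank.

\section{Combinatorics of word complexes}\label{sec:words}

This section contains the construction from which all our spheres are obtained. It starts from a fan whose rays are regarded as letters, and concatenates them greedily into words.

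\subsection{The concatenation procedure}

Recall that a complete fan is \emph{projective} if its maximal cones are the domains of linearity of a convex function. It is \emph{unimodular} if each maximal cone is spanned by a lattice basis. To subdivide an edge with primitive generators $u,u'$ means to perform the stellar subdivision at $u+u'$. This preserves both properties~\cite[\S3.3 and \S11.1]{CLS}.

\begin{definition}\label{def:alphabet}
An \emph{alphabet} consists of the following data.
\begin{enumerate}[(i)]
\item A complete, unimodular, projective fan whose underlying complex $K$ is a dual $2$-truncated cube. The vertices $a$ of $K$ are called \emph{letters}, and $u_a$ denotes their primitive generators.
\item A relation $\to$ on the letters such that no face of $K$ contains a directed cycle or a loop.
\item A linear order $<$ on the letters.
\end{enumerate}
A \emph{word} is a nonempty sequence $W=a_1\cdots a_m$ of letters from one face of $K$ with $a_1\to\cdots\to a_m$. We put $u_W=u_{a_1}+\dots+u_{a_m}$.
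\end{definition}

By (ii), the letters of a word are distinct, so there are finitely many words. Starting from $K$, we go through the letters $b$ in increasing order and perform the following step.

\begin{quote}
\emph{Stage $b$.} As long as there is an edge $\{F,G\}$ such that $G$ begins with $b$ and $F$ ends with a letter $a\to b$, choose one, subdivide it, and label the new vertex by the concatenation $FG$.
\end{quote}

Let $\Delta_b$ be the complex at the end of stage $b$. We call the final complex $\Red$ a \emph{word complex}. It may depend on the choices made.

\begin{lemma}\label{lem:procedure}
The procedure terminates, and $\Red$ has the following properties.
\begin{enumerate}[(i)]
\item It is a dual $2$-truncated cube, and it is the complex of a complete, unimodular, projective fan. Its vertices are words $W$, with primitive generators $u_W$.
\item All letters occurring in the words of a face of $\Red$ lie in one face of $K$.
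\item Let $\sigma\in\Red$ and let $b$ be a letter. Cut the words of $\sigma$ in front of each non-initial letter greater than $b$. Then the pieces form a face of $\Delta_b$.
\end{enumerate}
\end{lemma}

\begin{proof}
If a face $\sigma$ contains the vertex $FG$ that has just been created, then $(\sigma\setminus\{FG\})\cup\{F,G\}$ was a face before the subdivision. So (ii) holds at all times, by induction. It follows that each new label $FG$ is a word, and its generator is $u_F+u_G=u_{FG}$. Different rays have different generators, so no word is created twice. This proves termination and~(i).

For (iii), observe that two words are joined in front of a letter $b'$ only during stage $b'$. Undoing the stages after $b$ therefore performs exactly the stated cuts. By the first sentence of the proof, it takes faces to faces.
\end{proof}

The next property is all that Theorem~\ref{thm:main} requires of the procedure. It is modeled on the reason why the greedy coloring of an interval graph is optimal.

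\begin{lemma}\label{lem:greedy}
Let $\sigma\in\Red$, let $b$ be the first letter of a word of $\sigma$, and let $a\to b$. Then no word of $\sigma$ ends with $a$, and in no word of $\sigma$ is $a$ immediately followed by a letter greater than $b$.
\end{lemma}

\begin{proof}
Otherwise, Lemma~\ref{lem:procedure}(iii) gives a face of $\Delta_b$ containing a word $F$ that ends with $a$ and a word $G$ that begins with $b$. If $F=G$, then this word and the relation $a\to b$ form a directed cycle in a face of $K$. If $F\ne G$, then stage $b$ was not finished.
\end{proof}

\subsection{Braid fans}

For a finite set $X\neq\emptyset$, let $\Cox(X)$ be the complex of chains of nonempty proper subsets of $X$. It is the complex of the \emph{braid fan} in $\RR^X/\RR\one$. This fan is complete, unimodular and projective, and its primitive generators are the characteristic vectors $\chi_S$. The following is known~\cite{BV}, and we include the short proof.

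\begin{lemma}\label{lem:braid}
Every join of complexes $\Cox(X)$ is a dual $2$-truncated cube.
\end{lemma}

\begin{proof}
An edge subdivision of one factor is an edge subdivision of the join, so it suffices to treat one factor. For $|X|=1$ the complex is $\{\emptyset\}$. Otherwise write $X=Y\sqcup\{n\}$, and suspend $\Cox(Y)$ with poles $Y$ and $\{n\}$. Subdivide the edges from $\{n\}$ to the vertices $S$ of $\Cox(Y)$ in order of decreasing $|S|$, and call the new vertices $S\cup\{n\}$. When $S\cup\{n\}$ is created, its neighbors are $\{n\}$, the nonempty subsets of $S$, and the vertices $S'\cup\{n\}$ with $S'\supsetneq S$. The result is therefore a flag complex with the same graph as $\Cox(X)$. Induction on $|X|$ finishes the proof.
\end{proof}

\section{Special simplices and their quotients}\label{sec:lift}

We now describe when a fan lifts to a Gorenstein triangulation. Let $Q$ be a lattice polytope, placed at height one in a lattice $\Lambda$ of rank $\dim Q+1$. Write the cone over $Q$ as
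\[
C=\{x\in\Lambda_\RR:\ \ell_e(x)\ge0\text{ for all }e\in E\}
\]
with integral linear forms $\ell_e$. Throughout, $[\,\cdot\,]$ is $1$ if the enclosed statement holds and $0$ otherwise.

Suppose that $E$ is partitioned into nonempty classes $E_i$, and that there are lattice points $s_i\in Q$ with
\begin{equation}\label{eq:special}
\ell_e(s_i)=[e\in E_i].
\end{equation}
The $s_i$ are the vertices of a simplex $\Sigma$, a \emph{special simplex} in the terminology of~\cite{Ath}. By~\eqref{eq:special} they form a basis of a direct summand of $\Lambda$. Let $\pi:\Lambda\to M$ be the quotient by this summand.

\begin{lemma}\label{lem:lift}
Let $\Red$ be the complex of a complete, unimodular, projective fan in $M$. For each vertex $W$, let $v_W\in Q$ be a lattice point such that $\pi(v_W)$ is the primitive generator of $W$. Assume that
\begin{equation}\label{eq:equatorial}
\text{for all $\sigma\in\Red$ and all $i$, some $e\in E_i$ has $\ell_e(v_W)=0$ for all $W\in\sigma$.}
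\end{equation}
Then $\Sigma*\Red$, realized on the points $s_i$ and $v_W$, is a regular unimodular triangulation of $Q$. It is flag if $\Red$ is.
\end{lemma}

\begin{proof}
For $\sigma\in\Red$, let $C_\sigma$ be the cone spanned by all $s_i$ and the $v_W$ with $W\in\sigma$. If $\sigma$ is maximal, these vectors form a basis of $\Lambda$. We claim that
\[
C_\sigma=C\cap\pi^{-1}(\cone\sigma).
\]
The inclusion $\subseteq$ is clear. A point $x$ on the right can be written as $\sum_{W\in\sigma}\lambda_Wv_W+\sum_i\mu_is_i$ with all $\lambda_W\ge0$. Choosing $e\in E_i$ as in~\eqref{eq:equatorial}, we get $\mu_i=\ell_e(x)\ge0$. This proves the claim.

Hence the cones $C_\sigma$ cover $C$ and satisfy $C_\sigma\cap C_\tau=C_{\sigma\cap\tau}$, so they give a unimodular triangulation. Let $\varphi$ be a convex function whose domains of linearity are the maximal cones of the fan. Then $\varphi\circ\pi$ is convex on $C$, and its domains of linearity are the maximal cones $C_\sigma$. This is regularity. Joining with a simplex preserves flagness.
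\end{proof}

\section{Geometry of word complexes}\label{sec:geometry}

In this section we prove Theorem~\ref{thm:main}. For each of the two families we find a special simplex and an alphabet in the quotient, lift the words to lattice points of $Q$, and derive~\eqref{eq:equatorial} from Lemma~\ref{lem:greedy}.

\subsection{The layers of a Gorenstein alcoved polytope}

Let $Q\subset\RR^V/\RR\one$ be a Gorenstein alcoved polytope. Its affine hull is given by equations $x_p-x_q=c_{pq}$. After eliminating coordinates, and leaving aside the case of a point, we may assume that $Q$ is full-dimensional and $|V|\ge2$. In the lattice $\Lambda=(\ZZ^V/\ZZ\one)\oplus\ZZ$, the primitive facet forms are
\[
\ell_{pq}(x,t)=x_q-x_p+c_{pq}t,
\]
where $(p,q)$ runs through the arcs of a directed graph $D$ on $V$.

For $S\subseteq V$, let $N(S)$ be the set of heads of arcs with tail in $S$. If a nonempty proper subset $S$ satisfied $N(S)\subseteq S$, then $Q$ would be unbounded in the direction $\chi_S$. Thus $D$ is strongly connected.

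Let $(y,r)$, with $y\in\ZZ^V$ and $r\ge1$, be the point at which all $\ell_{pq}$ equal $1$. Translating $Q$ by an integer vector $z$ changes $y$ by $rz$, so we may assume $0\le y_p<r$ for all $p$. Define the \emph{layers}
\[
V_i=\{p\in V: y_p=i\},
\]
with indices read modulo $r$. The equations $y_q-y_p+rc_{pq}=1$ show that every arc goes from some $V_{i-1}$ to $V_i$. They also show that $c_{pq}=[q\in V_0]$. By strong connectivity all layers are nonempty, and $N(V_{i-1})=V_i$.

Let $E_i$ be the set of arcs with head in $V_i$. The points
\[
s_0=(0,1),\qquad s_i=(\chi_{V_i\cup\dots\cup V_{r-1}},1)\quad(1\le i<r)
\]
satisfy~\eqref{eq:special}, and the quotient lattice is
\[
M=\bigoplus_{i}\ZZ^{V_i}/\ZZ\one.
\]

\subsection{Triangulating alcoved polytopes}

We use the following alphabet in $M$.
\begin{itemize}
\item The fan is the product of the braid fans of the layers; see Lemma~\ref{lem:braid}. Thus a letter is a nonempty proper subset $S$ of a layer, and $u_S=\chi_S$. A set of letters is a face of $K$ if, in each layer, its members form a chain.
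\item We put $S\to S'$ if $N(S)\subseteq S'$. In this case $S'$ lies in the layer following that of $S$.
\item The order $<$ is any linear order in which smaller sets come first.
\end{itemize}
Suppose that a face of $K$ contains a directed cycle, and let $U$ be the union of the letters on it. Then $N(U)\subseteq U$, so $U=V$. But in each layer $U$ is the union of a chain of proper subsets, a contradiction. So Definition~\ref{def:alphabet} is satisfied.

\begin{proposition}\label{prop:alcoved}
For every word complex $\Red$ of this alphabet, $\Sigma*\Red$ is a flag, regular, unimodular triangulation of $Q$.
\end{proposition}

\begin{proof}
Index the letters of a word as $W=S_\alpha S_{\alpha+1}\cdots S_\beta$ with $S_j\subset V_j$. The word may wind around the layers several times. Put
\[
v_W=s_{\beta+1}+\sum_{j=\alpha}^{\beta}(\chi_{S_j},0).
\]
This is a lattice point of height one, and $\pi(v_W)=u_W$. Since $\ell_{pq}(s_{\beta+1})=[p\in V_\beta]$, every arc $(p,q)$ satisfies
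\begin{equation}\label{eq:slack}
\ell_{pq}(v_W)=[q\in S_\alpha]+\sum_{j=\alpha+1}^{\beta}\bigl([q\in S_j]-[p\in S_{j-1}]\bigr)+[p\in V_\beta\setminus S_\beta].
\end{equation}
All summands are nonnegative, because $N(S_{j-1})\subseteq S_j$. Hence $v_W\in Q$.

It remains to check~\eqref{eq:equatorial}. Fix $\sigma\in\Red$ and $i$. By Lemma~\ref{lem:procedure}(ii), the letters occurring in $\sigma$ form a chain in each layer. Let $B$ be the largest subset of $V_i$ that is the first letter of a word of $\sigma$, and put $B=\emptyset$ if there is none. Call a letter $S\subset V_{i-1}$ \emph{exposed} if, in some word of $\sigma$, it comes last or is immediately followed by a letter strictly containing $B$. Let $A$ be the smallest exposed letter, and put $A=V_{i-1}$ if there is none.

We claim that $N(A)\not\subseteq B$. This is clear if $B=\emptyset$, since $N(A)\neq\emptyset$. It is also clear if $A=V_{i-1}$, since then $N(A)=V_i\ne B$. In the remaining case $A$ and $B$ are letters, and $A\to B$ would contradict Lemma~\ref{lem:greedy}.

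We can therefore choose an arc $(p,q)\in E_i$ with $p\in A$ and $q\notin B$. Note that $p$ lies in every exposed letter. We show that all summands of~\eqref{eq:slack} vanish for every $W\in\sigma$.
\begin{itemize}
\item If $S_\alpha\subset V_i$, then $S_\alpha\subseteq B$. So in any case $q\notin S_\alpha$.
\item If $q\in S_j$ with $j>\alpha$, then $S_j\not\subseteq B$, and hence $S_j\supsetneq B$. Thus $S_{j-1}$ is exposed and contains $p$. If $q\notin S_j$, then $p\notin S_{j-1}$.
\item If $p\in V_\beta$, then $S_\beta$ is exposed and contains $p$.
\end{itemize}
The result follows from Lemmas~\ref{lem:procedure} and~\ref{lem:lift}.
\end{proof}

\begin{remark}
For the order polytope of a graded poset, $D$ is the Hasse diagram of $P\cup\{\hat0,\hat1\}$ with $\hat0$ and $\hat1$ identified. The identified point forms $V_0$, and the other layers are the rank levels. The point $v_W$ is the characteristic vector of the filter $S_\alpha\cup\dots\cup S_\beta\cup V_{\beta+1}\cup\dots\cup V_{r-1}$.
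\end{remark}

\begin{example}
Let $P$ be the fence $p_1<q_1>p_2<q_2>p_3<q_3$, for which the sphere of Reiner and Welker is not flag~\cite[Example~3.22]{RW}. Here $K$ is the join of two hexagons. Omitting braces, the relation consists of the six pairs
\begin{gather*}
p_1\to q_1,\qquad p_1\to q_1q_2,\qquad p_1\to q_1q_3,\\
p_2\to q_1q_2,\qquad p_1p_2\to q_1q_2,\qquad p_3\to q_2q_3.
\end{gather*}
Six subdivisions give a flag $3$-sphere with $18$ vertices and $h$-vector $(1,14,31,14,1)$. Together with the three vertices of $\Sigma$, these account for the $21$ filters of $P$.
\end{example}

\subsection{Triangulating flow polytopes}\label{sec:flow}

Contracting an edge that is the only incoming or the only outgoing edge of an inner vertex does not change the flow polytope, up to lattice equivalence. Once no such edges are left, the polytope is Gorenstein if and only if the edges of $G$ can be partitioned into routes; see~\cite{vB} and~\cite[Section~3]{BC}.

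So let $R_1,\dots,R_r$ be routes partitioning the edges of $G$, and let $Q$ be its flow polytope. Let $\Lambda$ be the lattice of integer edge functions that satisfy conservation at the inner vertices. The cone $C$ is given by the forms $\ell_e(x)=x_e$. Condition~\eqref{eq:special} holds with $E_i=R_i$ and $s_i=\chi_{R_i}$.

For an inner vertex $v$, let $I_v\subseteq[r]$ index the routes through $v$. For $x\in\Lambda$ and $i\in I_v$, let $\delta_{v,i}(x)$ be the value of $x$ on the edge of $R_i$ leaving $v$ minus its value on the edge of $R_i$ entering $v$. An edge function is determined by these differences and by its values on the first edges of the $R_i$, and all of these can be chosen freely. Conservation at $v$ says that $\sum_i\delta_{v,i}(x)=0$. Thus $\delta$ identifies the quotient lattice with
\[
M=\bigoplus_v\Bigl\{z\in\ZZ^{I_v}:\ \sum_i z_i=0\Bigr\}.
\]
We use the following alphabet.
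\begin{itemize}
\item A letter is a triple $(v,i,j)$, where $i$ and $j$ are consecutive elements of $I_v$, in either order. It stands for switching from $R_i$ to $R_j$ at $v$. Its generator is $\mathbf e_j-\mathbf e_i$ in the summand of $v$. These vectors are a basis of $M$ together with its negative, and we take the fan of orthants. So $K$ is the boundary of a cross-polytope, and its faces are the sets without an \emph{opposite} pair $(v,i,j),(v,j,i)$.
\item We put $(v,i,j)\to(v',j,k)$ if $v'$ equals $v$ or comes after $v$ on $R_j$.
\item We fix a linear order on the vertices of $G$ in which all edges point forward. The letters are ordered by their vertices, and ties are broken arbitrarily.
\end{itemize}
Since $G$ is acyclic, a directed cycle of letters stays at one vertex $v$. It is then a closed walk between consecutive elements of $I_v$, so it contains an opposite pair. Thus Definition~\ref{def:alphabet} is satisfied.

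\begin{proposition}\label{prop:flow}
For every word complex $\Red$ of this alphabet, $\Sigma*\Red$ is a flag, regular, unimodular triangulation of $Q$.
\end{proposition}

\begin{proof}
A word $W=(v_1,i_0,i_1)\cdots(v_m,i_{m-1},i_m)$ defines a route. It follows $R_{i_0}$ from the source to $v_1$, then $R_{i_1}$ from $v_1$ to $v_2$, and so on, and finally $R_{i_m}$ from $v_m$ to the sink. Some of these \emph{segments} may be single vertices. Let $v_W$ be the characteristic vector of this route. Then $\delta(v_W)=u_W$.

To check~\eqref{eq:equatorial}, fix $\sigma\in\Red$ and $i$. Among the first letters of words of $\sigma$ that have the form $(v,i,\cdot)$, let $b$ be one whose vertex $v^*$ is latest on $R_i$. If there is none, let $v^*$ be the source. Let $e$ be the edge of $R_i$ leaving $v^*$.

Suppose that the route of some $W\in\sigma$ uses $e$. Then $e$ lies on a segment along $R_i$. This is not the initial segment of $W$, because initial segments along $R_i$ end no later than $v^*$. So the segment starts at a letter $a=(v,\cdot,i)$ of $W$, with $v$ no later than $v^*$. In particular $v^*$ is not the source, $b$ exists, and $a\to b$. As the segment contains $e$, the letter $a$ is either last in $W$ or followed by a letter at a vertex after $v^*$. Such a letter is greater than $b$. Both cases contradict Lemma~\ref{lem:greedy}.

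Hence $\ell_e(v_W)=0$ for all $W\in\sigma$, and Lemmas~\ref{lem:procedure} and~\ref{lem:lift} apply.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Propositions~\ref{prop:alcoved} and~\ref{prop:flow} with Lemma~\ref{lem:procedure}(i).
\end{proof}

\subsection{The noncrossing complex as a word complex}

Let $2\le k\le n-2$. The vertices of $\NC_{k,n}$ are the lattice paths with south and east steps between opposite corners of a $k\times(n-k)$ grid. Two paths \emph{kiss} if they share a subpath, possibly a single point, that one of them enters from the north and leaves to the east, while the other enters from the west and leaves to the south. The faces of $\NC_{k,n}$ are the sets of pairwise nonkissing paths~\cite[Section~1]{McC}.

These paths are the routes of the following graph $G$. Its inner vertices are the interior grid points, and its edges are the non-boundary grid edges. Endpoints on the north and west sides are merged into the source, and the other boundary endpoints into the sink. Two further edges from the source to the sink represent the two paths along the boundary. The flow polytope of $G$ is $\oO([k]\times[n-k])$; see~\cite{MMS}. The interior grid lines and the two extra edges partition the edges into $n$ routes. These are the cyclic intervals of~\cite{SSW}, and they kiss no path. The letters are the two turns at each interior point, and a word lists the interior turns of a path.

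\begin{proposition}\label{prop:NC}
For suitable choices within the stages, the triangulation of Proposition~\ref{prop:flow} is $\NC_{k,n}$.
\end{proposition}

\begin{proof}
The letters of a word are at distinct points, so they increase. Hence, for a turn $b$ at a point $v$, stage $b$ subdivides only edges of the form $\{F,b\}$. All the paths $F$ involved go straight through $v$, along the line on which the turn $b$ enters $v$. If this line is horizontal, treat $F$ before $F'$ when $F$ enters their maximal common subpath through $v$ from the north. If it is vertical, use ``west'' instead. This is a lexicographic order on the paths read backwards from $v$, so it is a linear order.

Suppose that two adjacent vertices $W,W'$ of $\Red$ kiss along a subpath ending at $v$, with $W$ entering from the north. All points of the subpath are interior. It is not a single point, since $W$ and $W'$ would then contain opposite letters. By symmetry, assume that its last step is horizontal. Then $W$ goes straight through $v$, while $W'$ makes a turn $b$ there.

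Let $F$ and $F'$ list the turns of $W$ and $W'$ before $v$. The word $F$ is nonempty, and its last letter $a$ satisfies $a\to b$. By Lemma~\ref{lem:procedure}(iii), $\{F,F'b\}$ is an edge of $\Delta_b$. If $F'$ is empty, stage $b$ was not finished. Otherwise $F$ was still adjacent to $b$ when $\{F',b\}$ was subdivided. This is impossible, because $F$ is treated before $F'$.

Thus $\Sigma*\Red\subseteq\NC_{k,n}$. The two complexes triangulate the same polytope~\cite{PPS,SSW}, so they coincide.
\end{proof}

\section{Relation to the theorem of Bruns and R\"omer}\label{sec:counter}

Here we prove Theorem~\ref{thm:counter}. The example has a square face. In a Gorenstein triangulation, each of its two diagonals would create an empty triangle.

\subsection{A reflexive antiprism}

Let $\aA\subset\RR^3$ be the convex hull of
\begin{align*}
a_1&=(0,0,1), & a_2&=(1,0,1), & a_3&=(1,1,1), & a_4&=(0,1,1),\\
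b_1&=(0,-1,0), & b_2&=(0,-1,-1), & b_3&=(-1,-1,-2), & b_4&=(-1,-1,-1).
\end{align*}
For each set $G$ in the following table, the form $m_G$ equals $1$ on $G$ and is at most $0$ on the remaining points.
\[
\begin{array}{c|c@{\qquad\qquad}c|c}
G&m_G&G&m_G\\\hline
a_1a_2a_3a_4& z & b_1b_2b_3b_4&-y\\
a_1a_2b_1& z-y & a_2b_1b_2& x-y\\
a_2a_3b_2& 2x-z & a_3b_2b_3& 2x+y-2z\\
a_3a_4b_3& 3y-2z & a_4b_3b_4& y-2x\\
a_4a_1b_4& z-2x & a_1b_4b_1& z-x-y
\end{array}
\]
These ten facets close up to the boundary of a square antiprism, so there are no others. Any three vertices of a facet have determinant $\pm1$. The table also shows that
\begin{equation}\label{eq:notin}
a_2-a_1=(1,0,0),\qquad a_1-a_2=(-1,0,0),\qquad a_4-a_1=a_3-a_2=(0,1,0)
\end{equation}
do not lie in $\aA$.

Let $T$ be the triangulation of $\partial\aA$ with diagonals $a_1a_3$ and $b_1b_3$. It is flag: the graph of the antiprism has no triangles other than its eight triangular facets, and the endpoints of each diagonal have just two common neighbors.

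For $i=1,2$, let $U_i\subset T$ consist of the triangles lying in facets of $\aA$ that contain $a_i$. The vertices of $U_1$ are $a_1,\dots,a_4,b_1,b_4$, and those of $U_2$ are $a_1,\dots,a_4,b_1,b_2$. Each $U_i$ is a disc with ten edges and five triangles, so $h(U_i)=1+3t+t^2$. In both cases $T$ has no further faces on the six vertices, so $U_i$ is an induced subcomplex.

\subsection{The counterexample}

Regard $\RR^3$ as the hyperplane $w=0$ in $\RR^4$, and set
\[
g=(0,0,0,1),\qquad p=a_1+g,\qquad p'=a_2-g,\qquad Q=\conv(\aA,\,g,\,-g,\,p,\,p').
\]

\begin{lemma}\label{lem:exists}
The polytope $Q$ is reflexive and has a flag, regular, unimodular triangulation. Its lattice points are $0,\pm g,p,p'$ and the $a_i$ and $b_i$.
\end{lemma}

\begin{proof}
We use that pulling and placing preserve regularity~\cite[Section~4.3]{DRS}. Pulling $0$, $a_1$ and $b_1$ gives the triangulation $0*T$ of $\aA$. Placing $g$ and $-g$ then gives its suspension. This is a flag unimodular triangulation of the bipyramid $Q_0=\conv(\aA,\pm g)$, whose facet inequalities are $m_G\pm w\le1$.

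Next we place $p$. It violates exactly the inequalities $m_G+w\le1$ with $a_1\in G$, and on each of these forms it takes the value $2$. So we add the unimodular simplices of $p*g*U_1$.

Finally we place $p'$. Every facet inequality of $Q_1=\conv(Q_0,p)$ can be written as $m+\lambda w\le1$, with $m\le1$ on $\aA$. If $\lambda\ge0$, then $p'$ satisfies it. If $\lambda<0$, the facet does not contain $p$, so it is one of the facets $m_G-w\le1$ of $Q_0$. All of those remain facets of $Q_1$. The point $p'$ violates exactly the ones with $a_2\in G$, again with value $2$. So we add the unimodular simplices of $p'*(-g)*U_2$.

Each of the last two steps attaches a cone over an induced subcomplex, which preserves flagness. A unimodular triangulation uses all lattice points, so our list is complete. Its $h$-polynomial is
\[
h^*_Q=(1+t)(1+5t+5t^2+t^3)+2t(1+3t+t^2)=1+8t+16t^2+8t^3+t^4 .
\]
This is palindromic of degree $\dim Q$, so $Q$ is reflexive by Hibi's criterion~\cite{Hibi92}.
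\end{proof}

\begin{lemma}\label{lem:none}
The polytope $Q$ has no flag, unimodular, Gorenstein triangulation.
\end{lemma}

\begin{proof}
Suppose that $\Delta$ is one. Every face that does not contain the simplex factor of $\Delta$ lies in $\partial Q$. The origin is an interior vertex, so the simplex factor is $\{0\}$. Hence all faces avoiding $0$ lie in $\partial Q$.

By unimodularity, every lattice point of $2Q$ is the sum of two vertices of a face, possibly equal. Comparing last coordinates and using~\eqref{eq:notin}, we see that each of
\[
a_2+g,\qquad a_4+g,\qquad a_1+(-g),\qquad a_3+(-g)
\]
is a sum of two lattice points of $Q$ in only one way. So these four pairs are edges of $\Delta$.

Now consider $(1,1,2,0)=a_1+a_3=a_2+a_4$. In any decomposition both summands have third coordinate $1$, and $p+p'=(1,0,2,0)$. So there is no other decomposition, and one of $a_2a_4$ and $a_1a_3$ is an edge. By flagness, one of $\{a_2,a_4,g\}$ and $\{a_1,a_3,-g\}$ is a face. However,
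\[
a_2+a_4+g=0+a_3+p,\qquad a_1+a_3-g=0+a_4+p'.
\]
Since $0$ is interior, the barycenters of both triangles lie in the interior of $Q$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
The two lemmas settle the case $d=4$. For $d>4$, take the convex hull of $Q$ and $\pm\mathbf e_5,\dots,\pm\mathbf e_d$. Placing these points suspends the triangulation of Lemma~\ref{lem:exists} $d-4$ times and multiplies $h^*$ by $(1+t)^{d-4}$. So the new polytope is reflexive and has a flag, regular, unimodular triangulation. The new lattice points occur in no decomposition of the five sums considered in Lemma~\ref{lem:none}, so that proof applies unchanged.
\end{proof}

\subsection{Two open problems}

The $\gamma$-vector of $Q$ is $(1,4,2)$. Thus the example does not refute the Ferroni--Higashitani conjecture, and we do not settle that conjecture outside the two families of Theorem~\ref{thm:main}. We also leave the following questions open.

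\begin{openproblem}
Is there a three-dimensional polytope with the properties in Theorem~\ref{thm:counter}?
\end{openproblem}

\begin{openproblem}
The Gra\ss mann--Tamari order of~\cite{SSW} is a lattice~\cite{McC}. For every graded poset, is there a word complex whose dual graph is the Hasse diagram of a lattice?
\end{openproblem}

\begin{thebibliography}{99}

\bibitem{Ais} N.~Aisbett, \emph{Gamma-vectors of edge subdivisions of the boundary of the cross polytope}, arXiv:1209.1789.

\bibitem{Ath} C.~A.~Athanasiadis, \emph{Ehrhart polynomials, simplicial polytopes, magic squares and a conjecture of Stanley}, J. Reine Angew. Math. 583 (2005).

\bibitem{vB} M.~von Bell, B.~Braun, K.~Bruegge, D.~Hanely, Z.~Peterson, K.~Serhiyenko, M.~Yip, \emph{Triangulations of flow polytopes, ample framings, and gentle algebras}, Selecta Math. 30 (2024).

\bibitem{Bra} P.~Br\"and\'en, \emph{Sign-graded posets, unimodality of $W$-polynomials and the Charney--Davis conjecture}, Electron. J. Combin. 11(2) (2004/06), R9.

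\bibitem{BC} B.~Braun, A.~Cornejo, \emph{Equatorial flow triangulations of Gorenstein flow polytopes}, arXiv:2408.05320.

\bibitem{BR} W.~Bruns, T.~R\"omer, \emph{$h$-vectors of Gorenstein polytopes}, J. Combin. Theory Ser. A 114 (2007), 65--76.

\bibitem{BV} V.~M.~Buchstaber, V.~D.~Volodin, \emph{Combinatorial $2$-truncated cubes and applications}, in: Associahedra, Tamari Lattices and Related Structures, Birkh\"auser, 2012.

\bibitem{CLS} D.~Cox, J.~Little, H.~Schenck, \emph{Toric Varieties}, Amer. Math. Soc., 2011.

\bibitem{DKK} V.~I.~Danilov, A.~V.~Karzanov, G.~A.~Koshevoy, \emph{Coherent fans in the space of flows in framed graphs}, Proceedings of FPSAC 2012.

\bibitem{DRS} J.~A.~De Loera, J.~Rambau, F.~Santos, \emph{Triangulations}, Springer, 2010.

\bibitem{FH} L.~Ferroni, A.~Higashitani, \emph{Examples and counterexamples in Ehrhart theory}, EMS Surv. Math. Sci. (2024).

\bibitem{Fro} A.~Frohmader, \emph{Face vectors of flag complexes}, Israel J. Math. 164 (2008).

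\bibitem{Gal} \'S.~R.~Gal, \emph{Real root conjecture fails for five- and higher-dimensional spheres}, Discrete Comput. Geom. 34 (2005).

\bibitem{Hibi87} T.~Hibi, \emph{Distributive lattices, affine semigroup rings and algebras with straightening laws}, Adv. Stud. Pure Math. 11 (1987).

\bibitem{Hibi92} T.~Hibi, \emph{Dual polytopes of rational convex polytopes}, Combinatorica 12 (1992).

\bibitem{LP} T.~Lam, A.~Postnikov, \emph{Alcoved polytopes I}, Discrete Comput. Geom. 38 (2007).

\bibitem{McC} T.~McConville, \emph{Lattice structure of Grid-Tamari orders}, J. Combin. Theory Ser. A 148 (2017); arXiv:1504.05213.

\bibitem{MMS} K.~M\'esz\'aros, A.~H.~Morales, J.~Striker, \emph{On flow polytopes, order polytopes, and certain faces of the alternating sign matrix polytope}, Discrete Comput. Geom. 62 (2019), 128--163.

\bibitem{NP} E.~Nevo, T.~K.~Petersen, \emph{On $\gamma$-vectors satisfying the Kruskal--Katona inequalities}, Discrete Comput. Geom. 45 (2011).

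\bibitem{PPS} T.~K.~Petersen, P.~Pylyavskyy, D.~E.~Speyer, \emph{A non-crossing standard monomial theory}, J. Algebra 324 (2010).

\bibitem{RW} V.~Reiner, V.~Welker, \emph{On the Charney--Davis and Neggers--Stanley conjectures}, J. Combin. Theory Ser. A 109 (2005), 247--280.

\bibitem{SSW} F.~Santos, C.~Stump, V.~Welker, \emph{Noncrossing sets and a Gra\ss mann associahedron}, arXiv:1403.8133.

\bibitem{SW} W.~Shi, L.~Wang, \emph{Balanced simplicial complexes for the $\gamma$-vectors of zig-zag Eulerian polynomials}, arXiv:2611.24720.

\bibitem{Sta78} R.~P.~Stanley, \emph{Hilbert functions of graded algebras}, Adv. Math. 28 (1978).

\bibitem{Sta86} R.~P.~Stanley, \emph{Two poset polytopes}, Discrete Comput. Geom. 1 (1986).

\bibitem{Stu} B.~Sturmfels, \emph{Gr\"obner Bases and Convex Polytopes}, Amer. Math. Soc., 1996.

\bibitem{Vol} V.~Volodin, \emph{Geometric realization of $\gamma$-vectors of $2$-truncated cubes}, arXiv:1210.0398.

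\end{thebibliography}

\end{document}
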